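\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{step}{Step}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Ad}{\mathbf{A}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Div}{\operatorname{Div}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\cores}{\operatorname{cores}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Hil}{\mathsf{Hil}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
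\newcommand{\oC}{\overline{C}}

\begin{document}

\title[Strong approximation on fibred varieties]
{Strong approximation for closed points on varieties fibred over a curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Harpaz and Wittenberg proved a fibration theorem for 0-cycles on proper varieties, with no condition on the fields that split the degenerate fibres. We prove such a theorem for integral points on open varieties. Under mild geometric hypotheses, if the fibres of $X\to C$ satisfy strong approximation with Brauer--Manin obstruction, then so do the closed points of $X$ of each degree $n\geq n_0$. The bound $n_0$ is independent of the integral model and of the local conditions, and the real locus of $X$ may be compact. The result is unconditional when the curve $C$ has genus $0$. In higher genus it assumes finiteness of the Tate--Shafarevich group of the Jacobian. It applies to families of homogeneous spaces, and it gives the integral Hasse principle with Brauer--Manin obstruction for 0-cycles of any degree.
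\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a smooth, quasi-projective, geometrically integral variety over a number field $k$, and let $\Br(X)=H^2(X,\mathbb{G}_m)$. For a place $v$ of $k$ put $X_v=X\times_kk_v$. We write $X(\Ad_k)_\bullet$ for the space of adelic points in which every archimedean factor is replaced by its set of connected components. One says that $X$ satisfies \emph{strong approximation with Brauer--Manin obstruction} if $X(k)$ is dense in the part of $X(\Ad_k)_\bullet$ orthogonal to $\Br(X)$. The Brauer group then decides the existence of integral points on every model of $X$.

This notion has a version in each degree $n$. The $k_v$-points of the symmetric power $X^{(n)}$ are the effective 0-cycles of degree $n$ on $X_v$. For $\beta\in\Br(X)$ and a 0-cycle $z_v=\sum n_PP$ put
\[
\langle\beta,z_v\rangle=\sum n_P\inv_{k_v(P)}\beta(P)\in\Q/\Z.
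\]
For a subgroup $B\subset\Br(X)$, let $X^{(n)}(\Ad_k)_\bullet^B$ be the set of adelic points $(z_v)$ of $X^{(n)}$ with $\sum_v\langle\beta,z_v\rangle=0$ for all $\beta\in B$. By reciprocity it contains the closed points of $X$ of degree $n$. For the comparison with the Brauer group of $X^{(n)}$ itself, see \cite{LLZ} and \cite{CZ}.

The fibration problem asks whether such density properties pass from the fibres of a morphism onto a curve to the total space. For proper varieties, Salberger \cite{Sal} discovered that closed points of large degree can replace Schinzel's hypothesis. His method was extended in \cite{CTSD}, \cite{CTSSD} and \cite{Wit} to fibres split by abelian extensions. Liang \cite{Liang} combined it with Hilbert subsets of closed points and with Harari's specialization theorem \cite{Har94}, so as to allow an obstruction on the fibres. Harpaz and Wittenberg \cite{HW} then removed the abelian hypothesis.

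Much less is known for open varieties. Colliot-Th\'el\`ene and Xu \cite{CTX13} treated the equations $q(x,y,z)=p(t)$. Colliot-Th\'el\`ene and Harari \cite{CTH} treated families of homogeneous spaces over the affine line, assuming in particular that all fibres are split and that an isotropy condition holds at some place. The fibration results of \cite[\S4]{CLX} assume geometrically integral fibres. In another direction, Rumely \cite{Rum} and Moret-Bailly \cite{MB} construct integral closed points on arbitrary varieties, but of a degree that cannot be prescribed. To our knowledge there was no counterpart of the theorem of Harpaz and Wittenberg for integral points.

Theorem \ref{main} supplies one: it solves the fibration problem for strong approximation in every sufficiently large degree, with arbitrary splitting fields and with no isotropy condition. It makes no assertion in degree $1$; see \S\ref{degreeone}.

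The proof occupies \S\ref{proof}, after the preliminaries of \S\ref{prelim}. As in Salberger's work, we look for a closed point of the base as the divisor of a section with prescribed values under the degenerate fibres. The ideas of taking norms for these values, and of introducing the group $\Br_+$ below, are due to Harpaz and Wittenberg. Two further difficulties arise here. First, strong approximation tests infinitely many Brauer classes of the base, so local cycles must be put in general position without changing their divisor class at all. We do this, uniformly in the place, with Brauer's theorem on forms in many variables. Second, integrality leaves no finite place free. We let the section grow at the archimedean places and keep its first order jet along the boundary fixed, which makes the zeros that escape to the boundary non-real. Examples are given in \S\ref{examples}.

\section{Statement of the main result}\label{statement}

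Let $C$ be a smooth geometrically integral curve over $k$. Let $\oC$ be its smooth compactification, $g$ the genus, $J$ the Jacobian, and $D=\oC\setminus C$ the reduced boundary, which may be empty. A \emph{Hilbert subset} of $C$ is the set of closed points of a dense open $U_0\subset C$ whose fibre in a given connected finite \'etale cover of $U_0$ is connected. The intersection of two Hilbert subsets contains a third one.

Let $X$ be smooth, quasi-projective and geometrically integral. Let $\pi:X\to C$ be a morphism whose generic fibre $X_\eta$ is geometrically integral, and let $X_{\bar\eta}$ be the geometric generic fibre.

\begin{thm}\label{main}
Assume that the Tate--Shafarevich group of $J$ is finite, and that
\begin{itemize}
\item[(mult)] every closed fibre of $\pi$ has an irreducible component of multiplicity $1$;
\item[(gen)] $H^1(X_{\bar\eta},\Q/\Z)=0$ and $\Br(X_{\bar\eta})$ is finite;
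\item[(fib)] there is a Hilbert subset $\Hil\subset C$ such that $X_\theta$ satisfies strong approximation with Brauer--Manin obstruction whenever $\theta\in\Hil$ and $k(\theta)$ is not totally real.
\end{itemize}
Then there are an integer $n_0$ and a finite subgroup $B_0\subset\Br(X)$ such that, for every $n\geq n_0$, the closed points of $X$ of degree $n$ are dense in
\[
X^{(n)}(\Ad_k)_\bullet^{B_0+\pi^*\Br(C)}.
\]
In particular they are dense in $X^{(n)}(\Ad_k)_\bullet^{\Br(X)}$.
\end{thm}

\begin{rem}\label{bound}
The assumption on $J$ is void when $C\subset\mathbb{P}^1$. Empty fibres are dealt with by deleting their images from $C$.

Let $h$ be the largest number of connected components of $X(k_v)$ for $v$ real, with $h=0$ if there is no real place. Let $d=\deg(\oC\setminus U)$, where $U$ is the open set of good fibres fixed at the beginning of \S\ref{proof}. For $C=\A^1$ or $\mathbb{P}^1$ one can take $n_0=4d+h$.
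\end{rem}

A \emph{model} of $X$ is a separated scheme of finite type over a ring of $S$-integers $O_S$ of $k$, with generic fibre $X$. A local or global 0-cycle is \emph{integral} if each point of its support extends to a point of the model over the corresponding ring of integers.

\begin{cor}\label{hasse}
Keep the hypotheses of Theorem \ref{main}. Let $\cX$ be a model of $X$ over the ring of integers of $k$, and let $\delta\in\Z$. Then $\cX$ has an integral 0-cycle of degree $\delta$ if and only if there is a family $(z_v)$ of local 0-cycles of degree $\delta$, integral at all finite places and orthogonal to $\Br(X)$.
\end{cor}

\begin{cor}\label{homog}
Let $C$ be a dense open subset of $\mathbb{P}^1$. Suppose that \textup{(mult)} holds and that $X_\eta$ is a homogeneous space of a semisimple simply connected group, with connected geometric stabilizers. Then the conclusions of Theorem \ref{main} and Corollary \ref{hasse} hold.
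\end{cor}

\section{Preliminaries to the proof}\label{prelim}

\subsection{Formal lemma}

\begin{lem}[Harari]\label{formal}
Let $V\subset X$ be a dense open subset, $\Lambda\subset\Br(V)$ a finite subgroup and $\cX$ a model over $O_S$. Every homomorphism $\Lambda\to\Q/\Z$ vanishing on $\Lambda\cap\Br(X)$ is a finite sum of non-zero homomorphisms $\beta\mapsto\inv_v\beta(P_v)$, with distinct places $v\notin S$ and points $P_v\in V(k_v)\cap\cX(O_v)$.
\end{lem}

\begin{proof}
An element of $\Br(V)\setminus\Br(X)$ takes a non-zero value on $V(k_v)\cap\cX(O_v)$ for infinitely many $v$ (\cite[Thm.~2.1.1]{Har94}, \cite[Thm.~13.4.1]{CTS}). Hence the common kernel of the characters of $\Lambda$ that occur for infinitely many $v$ lies in $\Br(X)$. Conclude by duality of finite abelian groups.
\end{proof}

\subsection{Divisor classes on the base}\label{classes}

Let $R$ be a reduced effective divisor on $\oC$ and $U=\oC\setminus R$. Denote by $\Pic(\oC,R)$ the group of classes of line bundles trivialized along $R$. A section of such a bundle has a value in the algebra $k(R)$. A divisor $E$ on $U$ has a class $[E]$, for which the canonical section has value $1$.

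These classes are points of a smooth group scheme $\mathbf{Pic}_R$. Its identity component is the generalized Jacobian, whose cotangent space is $H^0(\oC,\Omega^1(R))$. By Riemann--Roch, for an effective divisor $Z$,
\begin{equation}\label{RR}
H^0(\oC,\cL)\to H^0(Z,\cL)\ \text{ is onto if }\ \deg\cL\geq2g-1+\deg Z.
\end{equation}
In particular, for $n\geq 2g-1+\deg R$ the map $U^{(n)}\to\mathbf{Pic}^n_R$ is smooth with geometrically irreducible fibres.

At a place $v$ of good reduction for $(\oC,R)$, call a class \emph{integral} if the bundle and its trivialization extend over $O_v$. Such classes form an open subgroup. Applying \eqref{RR} to the special fibre and lifting sections gives the following fact.

\begin{lem}\label{effective}
Let $Z\supset R$ be a non-empty reduced divisor such that $(\oC,Z)$ has good reduction at $v$. An integral class in $\Pic(\oC_v,R)$ of degree at least $2g-1+\deg Z$ is the class of an effective divisor whose closure does not meet that of $Z$.\qed
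\end{lem}

Let $\cP_R$ be the restricted product of the groups $\Pic(\oC_v,R)$ with respect to the integral classes, the archimedean factors being replaced by their component groups. Let $I_R$ be the id\`ele group of $k(R)$. For $u\in I_R$ let $\iota(u)$ be the trivial bundle, trivialized so that the section $1$ has value $u$. The sequence
\begin{equation}\label{ext}
I_R\xrightarrow{\ \iota\ }\cP_R\longrightarrow\cP_\emptyset\longrightarrow0
\end{equation}
is exact, and its second map is open.

Let $\beta\in\Br(U)$, and let $f\in k_v(C)^*$ be invertible along $R$. The reciprocity law for $\beta\cup f$ reads
\[
\langle\beta,\dv f\rangle=\pm\sum_{P\in R_v}\inv_{k_v(P)}(\partial_P\beta\cup f(P)),
\]
with a universal sign. So $\beta$ defines a character of $\Pic(\oC_v,R)$. It is continuous, being of finite order, and for almost all $v$ it kills the integral classes by Lemma \ref{effective}. Summing over $v$ gives a continuous character of $\cP_R$, trivial on $\Pic(\oC,R)$, and
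\begin{equation}\label{residue}
\langle\beta,\iota(u)\rangle=\pm\sum_{P\in R}(\partial_P\beta)(u_P),
\end{equation}
where the residues are viewed as id\`ele class characters.

The next statement is a form of Harari's strong approximation theorem for semi-abelian varieties \cite{Har08}; compare also \cite[\S2]{HW}. We derive the form that we need from the projective case.

\begin{prop}\label{base}
Suppose that $R\neq\emptyset$ and that the Tate--Shafarevich group of $J$ is finite. If $p\in\cP_R$ has degree $n$ at every place and is orthogonal to $\Br(U)$, then $p$ lies in the closure of $\Pic(\oC,R)$.
\end{prop}

\begin{proof}
By the theorem of Saito \cite{Saito} and Colliot-Th\'el\`ene \cite{CT99} (see \cite[\S1]{Wit}), a family of local divisor classes on $\oC$ orthogonal to $\Br(\oC)$ agrees with a global class on any finite set of places, modulo any integer $N$ and, at the archimedean places, modulo norms. If the family has degree $n$, the global class may be taken of degree $n$: replace $N$ by a multiple and correct by a multiple of a closed point. The subgroups $N\Pic^0(\oC_v)$ form a basis of neighbourhoods of $0$ at a finite place. At a real place, norms of degree $0$ lie in the identity component. Hence the image of $p$ in $\cP_\emptyset$ is in the closure of $\Pic(\oC)$.

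Let $\mathcal G$ be the quotient of $\cP_R$ by the closure of $\Pic(\oC,R)$. By class field theory, $I_R\to\mathcal G$ factors through the compact group $\Gamma=\prod_{P\in R}\Gal(k(P)^{\mathrm{ab}}/k(P))$, so its image is closed. By \eqref{ext}, the class of $p$ in $\mathcal G$ therefore comes from some $\gamma\in\Gamma$. By \eqref{residue}, $\gamma$ is orthogonal to the residues of all elements of $\Br(U)$. Consider
\[
\mu:\bigoplus_{P\in R}H^1(k(P),\Q/\Z)\longrightarrow H^1(k,\Q/\Z)\oplus\bigoplus_{v\text{ real}}(\Z/2)^{\pi_0(\oC(k_v))}.
\]
Its first component is the sum of the corestrictions. The others count, on each real component, the points of $R$ at which the character is non-trivial.

We claim that any $\chi\in\ker\mu$ is the family of residues of an element of $\Br(U)$. View $\chi$ in $H^2(k,\Div\oC_{\bar k})$. Since $H^3(k,\bar k^*)=0$, it suffices to show that its image in $H^2(k,\Pic\oC_{\bar k})$ vanishes. This image dies in $H^2(k,\Z)$, so it comes from $H^2(k,J)$. The latter group injects into $\prod_{v\text{ real}}H^2(k_v,J)$ by \cite[I.6.26]{Milne}, hence into $\prod_{v\text{ real}}H^2(k_v,\Pic\oC_{\bar k_v})$. Let $v$ be real. As the counts are even, Witt's theorem gives $f\in k_v(C)^*$ changing sign exactly at the points counted. The quaternion class $(-1,f)$ has residues $\chi$ over $k_v$, and the claim follows.

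Thus $\gamma$ lies in the image of the dual of $\mu$. It is represented by the product of an id\`ele of $k$ and of id\`eles equal to $-1$ at the points of $R$ on one real component and to $1$ elsewhere. The map $\iota$ kills the id\`eles of $k$. For an id\`ele of the second kind, choose $f\in k_v(C)^*$ invertible along $R$, negative on the given component and positive on the others. Then $[\dv f]$ is a norm of degree $0$, so $\iota(f|_R)$ is in the identity component. Hence $\iota$ kills this id\`ele too, and $p=0$ in $\mathcal G$.
\end{proof}

\subsection{A moving lemma within a divisor class}

We use the following theorem of Brauer \cite{Brauer}, made uniform by Birch's bound for diagonal forms \cite{Birch}. \emph{Given $a$ and $b$, there is an integer $\phi$ such that, over any $p$-adic field, at most $a$ forms of positive degrees at most $b$ in more than $\phi$ variables have a common non-trivial zero.}

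\begin{lem}\label{moving}
Let $U\subset C$ be a dense open subset. There is an integer $n_1$ with the following property. For every finite place $v$, every effective 0-cycle $z$ on $X_v$ of degree $n\geq n_1$ is a limit of effective 0-cycles $z'$ such that $\pi_*z'$ is reduced and supported in $U$, and $[\pi_*z']=[\pi_*z]$ in $\Pic(\oC_v,D)$. For $C=\A^1$ or $\mathbb{P}^1$ one can take $n_1=1$.
\end{lem}

\begin{proof}
Write $z=\sum P_i$, allowing repetitions, and put $F_i=k_v(P_i)$. The $P_i$ define a $k_v$-point of $V=\prod_iR_{F_i/k_v}X_{F_i}$, which is a form of $X^n$. Let $c:V\to\mathbf{Pic}^n_D$ be the class map and $V_0$ its fibre through this point.

Assume $n\geq2g+\deg D$. By \eqref{RR} and Bertini's theorem, the general member of each fibre of $C^{(n)}\to\mathbf{Pic}^n_D$ is reduced and supported in $U$. Since $V\to C^{(n)}$ is flat, the points whose image has these two properties are Zariski dense in $V_0$. It therefore suffices to find points of $V_0(k_v)$, arbitrarily close to $(P_i)$, at which $c$ is smooth. If $\Omega=H^0(\oC_v,\Omega^1(D))$ is zero, there is nothing to prove.

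Otherwise put $q=2g-1+\deg D$. Then $\dim\Omega\leq q$, and a non-zero form in $\Omega\otimes\bar k_v$ has fewer than $q$ zeros on $C$, counted with multiplicity. Fix a local parameter $t$ at each point of $\pi_*z$. The multiplicities of the geometric fibres of $\pi$ at their points are bounded; let $e$ be a common multiple. On a general analytic arc through $P_i$, the function $t\circ\pi$ vanishes to an order dividing $e$. After a change of parameter and a power substitution, we obtain an analytic map $u\mapsto P_i(u)\in X(F_i)$, defined near $0\in F_i$, with
\[
P_i(0)=P_i,\qquad t(\pi(P_i(u)))=a_iu^e,\qquad a_i\in F_i^*.
\]
The logarithm of the resulting variation of $c$ is an analytic map $\Phi$ from a neighbourhood of $0$ in $\bigoplus F_i$ to $\Omega^\vee$. Index the geometric points of $z$ by $\nu=1,\dots,n$, and let $Q_\nu$ be their images in $C$. In the corresponding coordinates over $\bar k_v$,
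\[
\Phi(u)(\omega)=\sum_{\nu=1}^n\int_0^{a_\nu u_\nu^e}\omega_{Q_\nu}(t)\,dt,
\]
where $\omega_Q(t)\,dt$ is the expansion of $\omega$ at $Q$. We need zeros of $\Phi$, close to $0$, at which $d\Phi$ is onto.

Let $\phi$ be Brauer's bound for $q$ forms of degrees at most $eq$. Consider an analytic map whose components are $\varphi_j+(\text{terms of higher degree})$, where the $\varphi_j$ are at most $q$ forms, of degrees $d_j\leq eq$. Suppose that the cone on which $d\varphi$ is not onto has codimension greater than $\phi$. Some subspace of dimension $\phi+1$ meets this cone at most in the origin, so $\varphi$ has a non-singular zero $u$. The implicit function theorem, applied after substituting $\varepsilon u$ for $u$ and dividing the $j$th component by $\varepsilon^{d_j}$, gives non-singular zeros of the analytic map tending to $0$. We apply this in two cases, assuming $n\geq(q+\phi)^2$.

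Suppose that at least $q+\phi$ of the $Q_\nu$ are distinct. Take for $\varphi$ the part of degree $e$, namely $\sum_\nu\omega_{Q_\nu}(0)a_\nu u_\nu^e$. Its differential is onto as soon as $u_\nu\neq0$ for $q$ indices with distinct $Q_\nu$. The bad cone thus has codimension at least $\phi+1$.

Otherwise some closed point $Q$ occurs in $\pi_*z$ with multiplicity $r\geq q+\phi$. Put $F=k_v(Q)$ and move only the $P_i$ above $Q$. Then $\Phi=\operatorname{Tr}_{F/k_v}\Psi$, where $\Psi$ is an $F$-analytic map in $r$ variables with values in $\Omega^\vee\otimes F$. Choose a basis of $\Omega\otimes F$ with distinct vanishing orders $o_j<q$ at $Q$. Up to non-zero factors, the initial forms of $\Psi$ are the power sums $\sum_\nu(a_\nu u_\nu^e)^{o_j+1}$. By Vandermonde's determinant, their differentials are independent whenever the $a_\nu u_\nu^e$ take $q$ distinct non-zero values. The bad cone has dimension at most $q-1$, hence codimension at least $\phi+1$. Finally, a non-singular zero of $\Psi$ is one of $\Phi$, because the trace is onto.
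\end{proof}

\subsection{Specialization of Brauer groups}

For proper fibres the following result is due to Harari \cite[Thm.~3.5.1]{Har94} and Harpaz--Wittenberg \cite[\S4]{HW}; see \cite{CTH} for open fibres over the line. We include the argument in our setting.

\begin{prop}\label{special}
Under \textup{(gen)}, there are a finite subgroup $B\subset\Br(X_\eta)$ and a Hilbert subset of $C$ at whose points $B$ specializes and generates $\Br(X_\theta)$ modulo the image of $\Br(k(\theta))$.
\end{prop}

\begin{proof}
Put $K=k(C)$. We first check that $H^3(K,\Q/\Z(1))=0$. By Tsen's theorem this group is $H^3(k,\bar k(C)^*)$, which injects into $H^3(k,\bar k(C)^*/\bar k^*)$. The last module is a union of lattices, so by Tate's theorem its $H^3$ is detected on the subgroups of order $2$ of $\Gal(\bar k/k)$. For such a subgroup, $H^3$ of $\bar k(C)^*$ vanishes by periodicity and Hilbert's Theorem 90.

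Over a small enough open $U\subset C$, the family is the complement of a relative normal crossings divisor in a smooth projective family. Its cohomology with coefficients in $\Q/\Z(1)$ is then locally constant and commutes with base change. Put $H=H^2(X_{\bar\eta},\Q/\Z(1))$, so that
\[
0\to\Pic(X_{\bar\eta})\otimes\Q/\Z\to H\to\Br(X_{\bar\eta})\to0
\]
is exact. By (gen), $\Pic(X_{\bar\eta})$ is finitely generated and the last term is finite. Hence $\pi_1(U)$ acts on $H$ through a finite quotient $G$, and the image of $\Pic(X_\eta)\otimes\Q/\Z$ has finite index in $H^G$.

Since geometric $H^1$ vanishes, the Hochschild--Serre spectral sequence and the first paragraph show that $H^2(X_\eta,\Q/\Z(1))\to H^G$ is onto. Lift representatives of the finitely many cosets, let $B$ be generated by their images in $\Br(X_\eta)$, and shrink $U$ so that the lifts extend over $U$. If $\theta$ has connected fibre in the $G$-cover of $U$, the same spectral sequence embeds $H^2(X_\theta,\Q/\Z(1))$ modulo $\Br(k(\theta))$ in $H^G$. So this group is generated by the restrictions of our lifts and by classes from $\Pic(X_\theta)\otimes\Q/\Z$. The Kummer sequence gives the result.
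\end{proof}

\subsection{Hilbert's irreducibility theorem and primes of degree one}

\begin{lem}[{\cite{Eke}, \cite[\S\S3.5--3.6]{Serre}}]\label{hilbert}
Let $\mathcal W$ be a non-empty open subscheme of an affine space over $O_S$, and let $Z\subset\mathcal W(k)$ be thin. There are finitely many places $v\notin S$ and non-empty open subsets of the corresponding $\mathcal W(O_v)$ such that no point of $Z$ lies in all of them.
\end{lem}

The next lemma plays the part of the theorem of Dirichlet in \cite{Sal}, and of strong approximation outside codimension $2$ in \cite{HW}.

\begin{lem}\label{line}
Let $L/k$ be a finite extension, $e\in L^*$, and $S$ a finite set of places of $k$ containing the archimedean ones. For each finite $v\in S$ let $\mathcal O_v\subset L\otimes_kk_v$ be open and non-empty. There are $x_0\in L$ and an infinite arithmetic progression of positive integers $j$ for which $x=x_0+je$ lies in every $\mathcal O_v$, is integral outside $S$, and is divisible outside $S$ only by primes of absolute residue degree $1$.
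\end{lem}

\begin{proof}
We may enlarge $S$, taking for $\mathcal O_v$ the units at the new places. So suppose that $e$ is an $S$-unit and that the finite places of $S$ are all those above a set of rational primes containing every $p\leq[L:\Q]$. The $S$-integers lying in all the $\mathcal O_v$ contain a coset of a lattice of $L$. Choose one, $x_0$, such that $\xi=x_0/e$ generates $L$ over $\Q$, and let $F$ be the minimal polynomial of $\xi$.

Let $p$ be outside $S$. If $p$ does not divide the discriminant of $F$, every prime above $p$ dividing $\xi+j$ has residue field $\mathbb F_p$. For the finitely many other $p$, choose $j$ modulo $p$ so that $p\nmid F(-j)$. Finally require $j$ to be divisible by high powers of the primes under $S$.
\end{proof}

\section{Proof of the main theorem}\label{proof}

\begin{proof}[Proof of Theorem \ref{main}]\

\medskip
\noindent\emph{Outline.}
Steps \ref{models} and \ref{prepare} turn the given adelic cycle into an adelic divisor on an open subset $U$ of $C$. Step \ref{bundle} produces a global line bundle close to its class, up to norms. In Steps \ref{space}--\ref{section} we find a section of this bundle whose divisor is a closed point $\theta$. In Step \ref{end} we construct an unobstructed adelic point of $X_\theta$ and apply (fib).

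\medskip
\noindent\emph{Notation.}
Fix a group $B$ as in Proposition \ref{special}, and shrink $\Hil$ so that this proposition applies at all of its points. Fix a dense affine open $U\subset C$ such that $X_U\to U$ is smooth with geometrically integral fibres and $B\subset\Br(X_U)$. Put
\[
M=C\setminus U,\qquad R=D+M,\qquad d=\deg R\geq1.
\]
For $m\in M$, choose by (mult) an irreducible open subset $Y_m$ of the fibre $X_m$ along which $\pi$ is smooth. After shrinking it, choose a connected finite \'etale cover $Y'_m\to Y_m$ killing the residues of $B$. Let $L_m$ be the algebraic closure of $k(m)$ in the function field of $Y'_m$, and write $N$ for the norm from $L_m$ to $k(m)$. Using the residues, define
\[
\Br_+=\ker\Big(\Br(U)\to\bigoplus_{m\in M}H^1(L_m,\Q/\Z)\Big).
\]
This group contains $\Br(C)$ with finite index. Write $\Br_+=A+\Br(C)$ with $A$ finite, and set
\[
\Lambda=B+\pi^*A,\qquad B_0=\Lambda\cap\Br(X),\qquad n_0=\max(n_1,\ 4g+4d+h).
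\]
Here $n_1$ comes from Lemma \ref{moving} and $h$ from Remark \ref{bound}.

\medskip
\noindent\emph{Aim.}
Let $n\geq n_0$ and let $(z_v)\in X^{(n)}(\Ad_k)$ be orthogonal to $B_0+\pi^*\Br(C)$. Let $S$ be a finite set of places containing the archimedean ones, and $\cX$ a model over $O_S$ on which $z_v$ is integral for $v\notin S$. We must find a closed point of degree $n$ that is integral outside $S$, close to $z_v$ for finite $v\in S$, and in the component of $z_v$ for archimedean $v$. Integrality being an open condition, we are free to enlarge $S$.

\begin{step}\label{models}\emph{Integral models and local points.}

Enlarge $S$ so that $(\oC,R)$ has good reduction outside $S$. This gives models $\cU\subset\cC$ of $U\subset C$. We may assume that $\pi$ extends to $\cX\to\cC$, and that $A$, $\Lambda$, $B_0$ extend to $\cU$, $\cX_{\cU}$, $\cX$ respectively. For $S$ large, the following hold for every finite extension $F$ of every $k_v$ with $v\notin S$.
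\begin{itemize}
\item[(a)] Each point of $\cU(O_F)$ lifts to a point of $\cX(O_F)$, and $\Lambda$ vanishes at this lift.
\item[(b)] Let $Q\in\cC(O_F)\cap U(F)$ meet the closure of $m\in M$ at a prime $\mathfrak u$ of $k(m)$. If $L_m$ has a prime of residue degree $1$ over $\mathfrak u$, then $Q$ lifts to a point of $\cX(O_F)$ at which $B$ vanishes.
\end{itemize}
Assertion (a) follows from the Lang--Weil estimate, Hensel's lemma and $\Br(O_F)=0$.

For (b), invert the order of $B$, and spread out $Y'_m\to Y_m$ together with the residues of $B$. Since $Y'_m$ is geometrically integral over $L_m$, its reduction at the given prime has a rational point. The image $\bar P$ of this point lies over $\mathfrak u$, the model of $\pi$ is smooth at $\bar P$, and the residues of $B$ vanish at $\bar P$. Hensel's lemma lifts $\bar P$ to a point $P\in\cX(O_F)$ above $Q$. For $\beta\in B$, the invariant of $\beta(P)$ is an integer multiple of the value of the residue of $\beta$ at $\bar P$ \cite[Cor.~2.4.3]{Har94}, so it is zero.
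\end{step}

\begin{step}\label{prepare}\emph{Construction of local divisors on $U$.}

For finite $v\in S$, Lemma \ref{moving} allows us to assume that $\pi_*z_v$ is reduced and supported in $U$. The pairing with $B_0$ is unchanged by continuity. The pairing with $\pi^*\Br(C)$ is unchanged because the class in $\Pic(\oC_v,D)$ is.

For archimedean $v$, move $z_v$ within its connected component into $X_U$. If $v$ is real, two real points on the same component of $X(k_v)$ can be brought together and deformed into a complex point. So we may assume that $z_v$ has at most $h$ real points, with multiplicity $1$ and with distinct images. Let $E_v^{\mathrm{re}}$ be the sum of these images.

The character $\beta\mapsto\sum_{v\in S}\langle\beta,z_v\rangle$ of $\Lambda$ vanishes on $B_0$. By Lemma \ref{formal} there are a finite set $T$ disjoint from $S$ and points $P_v\in X_U(k_v)\cap\cX(O_v)$, for $v\in T$, with
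\begin{equation}\label{sum}
\sum_{v\in S}\langle\beta,z_v\rangle+\sum_{v\in T}\inv_v\beta(P_v)=0\qquad(\beta\in\Lambda).
\end{equation}
As $\Lambda$ does not vanish at $P_v$, we have $\pi(P_v)\notin\cU(O_v)$.

We now define an effective divisor $E_v$ of degree $n$ on $U_v$ for every $v$, and an open neighbourhood $\Theta_v\subset U^{(n)}(k_v)$ of $E_v$ for every finite $v$.
\begin{itemize}
\item[--] For $v\in S$ put $E_v=\pi_*z_v$. If $v$ is finite, $X^{(n)}\to C^{(n)}$ is smooth at $z_v$. Take $\Theta_v$ so small that its members lift to cycles as close to $z_v$ as required, with the same pairing against $B$.
\item[--] For $v\in T$, Lemma \ref{effective} gives an effective divisor $E'_v$, integral on $\cU$, such that $E_v=\pi(P_v)+E'_v$ has the class of $\pi_*z_v$ in $\Pic(\oC_v,D)$. Let $\Theta_v$ consist of the divisors $\pi(P)+E'$, where $E'$ is effective of degree $n-1$ and integral on $\cU$, and $P$ runs through a neighbourhood of $P_v$ in $X_U(k_v)\cap\cX(O_v)$ on which $\Lambda$ is constant.
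\item[--] For $v\notin S\cup T$, let $\Theta_v$ be the set of effective divisors of degree $n$ that are integral on $\cU$. By Lemma \ref{effective}, choose $E_v\in\Theta_v$ with the class of $\pi_*z_v$ in $\Pic(\oC_v,D)$.
\end{itemize}
The family $(E_v)$ is orthogonal to $\Br(C)$, as $(\pi_*z_v)$ is. It is orthogonal to $A$ by \eqref{sum}. Hence it is orthogonal to $\Br_+$.
\end{step}

\begin{step}\label{bundle}\emph{Construction of a global line bundle.}

The character of $\Br(U)$ defined by $(E_v)$ factors through a subgroup of $\bigoplus_mH^1(L_m,\Q/\Z)$. Extend it to the whole group. Since the Artin map is onto, the extension is given by id\`eles of the fields $L_m$. By \eqref{residue}, there are therefore id\`eles $y_m$ of $L_m$ such that
\[
([E_v])_v+\iota(u)\in\cP_R
\]
is orthogonal to $\Br(U)$, where $u\in I_R$ equals $1$ on $D$ and $N(y_m)$ at $m\in M$.

Proposition \ref{base} gives a line bundle $\cL$ of degree $n$ on $\oC$, trivialized along $R$, such that the classes $c_v=[\cL]-\iota(u_v)\in\Pic(\oC_v,R)$ are as close as we wish to $[E_v]$ for finite $v\in S\cup T$, lie in the component of $[E_v]$ for archimedean $v$, and are integral for all other $v$.

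For every finite $v$, the class $c_v$ is then represented by a member of $\Theta_v$. This follows from the smoothness of $U^{(n)}\to\mathbf{Pic}^n_R$ if $v\in S\cup T$, and from Lemma \ref{effective} otherwise. Equivalently, over $k_v$ the bundle $\cL$ has a section with value $u_v$ along $R$ and with divisor in $\Theta_v$.
\end{step}

\begin{step}\label{space}\emph{The parameter space.}

Let $W$ be the $k$-variety of tuples $(s,(x_m)_{m\in M})$, with $s\in H^0(\oC,\cL)$ and $x_m\in R_{L_m/k}\A^1$, such that
\[
s|_D=1,\qquad s(m)=N(x_m)\quad(m\in M).
\]
By \eqref{RR} for $Z=2D+M$, there is a decomposition $H^0(\oC,\cL)=H_D\oplus H_M\oplus H_0$ with the following properties: $H_0=H^0(\oC,\cL(-2D-M))$; the space $H_M$ vanishes on $2D$ and maps isomorphically onto $k(M)$; the space $H_D$ vanishes on $M$ and maps isomorphically onto $H^0(2D,\cL)$. Let $\sigma:k(M)\to H_M$ be the inverse isomorphism, and let $A_D=\{s_0\in H_D:s_0|_D=1\}$. The formula
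\begin{equation}\label{coordinates}
s=s_0+s'+\sigma\big((N(x_m))_m\big)
\end{equation}
identifies $W$ with the affine space $A_D\times H_0\times\prod_mR_{L_m/k}\A^1$. By Step \ref{bundle}, for every finite $v$ the condition $\dv s\in\Theta_v$ defines a non-empty open subset $W_v\subset W(k_v)$.

Let $U'\to U_0$ be the cover defining $\Hil$, where we may assume $U_0\subset U$. Consider the variety of pairs in $W\times U'$ such that $s$ vanishes at the image of the second component. Since $H_0$ has no base point on $U$, this variety is an affine space bundle over $U'\times A_D\times\prod_mR_{L_m/k}\A^1$. In particular it is integral. It is generically finite over $W$, of degree $n\deg(U'/U_0)$. Hence, outside a thin subset of $W(k)$, the divisor of $s$ is a single closed point of degree $n$ belonging to $\Hil$.

Choose a finite set $S'\supset S\cup T$ such that $\cL$, its trivialization and the coordinates \eqref{coordinates} extend over $O_{S'}$. For $v\notin S'$, an integral point of $W$ at which all $x_m$ are units lies in $W_v$. By Lemma \ref{hilbert} we may enlarge $S'$ and shrink the $W_v$, for finite $v\in S'$, so that any point of $W(k)$ lying in all of them avoids the above thin set. We may also assume that each of these $W_v$ is a product of open subsets of the factors of $W$.
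\end{step}

\begin{step}\label{real}\emph{Real places.}

Let $v$ be real. We construct a section $f_v$ of $\cL(-2D)$ over $k_v$ such that
\begin{itemize}
\item[(i)] $f_v(m)=N(y_{m,v})$ for $m\in M$;
\item[(ii)] as a section of $\cL(-2D)$, its real zeros are simple and are the points of $E_v^{\mathrm{re}}$;
\item[(iii)] near each real point of $D$ one has $f_v=t^2b(t)$ with $b(0)>0$, where $t$ is a local parameter and $\cL$ is trivialized compatibly with its trivialization along $D$.
\end{itemize}
Trivialize $\mathcal O(D)$ canonically along $M$ and arbitrarily along $D$, and call $[D]$ the resulting class. The three classes $c_v-[E_v]$, $[E_v]-[E_v^{\mathrm{re}}]$ and $2[D]$ are norms from $\Pic(\oC_{\mathbb C},R)$. For the first one, this holds because the identity component is divisible. Hence $c_v-[E_v^{\mathrm{re}}]-2[D]$ is the norm of a class $c'$, and
\[
\deg c'\geq\tfrac12(n-h-2\deg D)\geq2g+d.
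\]
By \eqref{RR}, the sections of $c'$ with value $1$ along $R$ form a non-empty complex affine space, in which vanishing at a given point of $U$ defines a hyperplane. The union of these hyperplanes over the real points of $U$ has measure zero. So $c'=[Z]$ for an effective divisor $Z$ on $U_{\mathbb C}$ containing no real point. The canonical section of $\mathcal O(E_v^{\mathrm{re}}+2D+Z+\overline Z)$ gives $f_v$.
\end{step}

\begin{step}\label{section}\emph{Choice of the closed point $\theta$.}

By (i) and weak approximation, there are $e'\in H_0$ and $e_m\in L_m^*$ such that $f=e'+\sigma((N(e_m))_m)$ is very close to $f_v$ at every real place $v$. Then $f$ satisfies (iii). As a section of $\cL(-2D)$, it has one simple real zero near each point of $E_v^{\mathrm{re}}$ and no other real zero.

For every large real number $\lambda$ we choose a point of $W(k)$ that is integral outside $S'$ and lies in $W_v$ for all finite $v\in S'$, as follows.
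\begin{itemize}
\item[--] The coordinate $s_0\in A_D$ is chosen once and for all, by strong approximation.
\item[--] The coordinate $s'$ is $s'_0+je'$. Here $s'_0$ is fixed by strong approximation, and $j$ is the multiple of a fixed, sufficiently divisible integer that is nearest to $\lambda$.
\item[--] The coordinate $x_m$ is $x_{0,m}+j_me_m$, as in Lemma \ref{line}, with $j_m$ the term of the progression nearest to $\lambda^{1/[L_m:k(m)]}$.
\end{itemize}
Then $s=s_0+s_1$, where $s_1\in H^0(\oC,\cL(-2D))$, and $s_1/\lambda\to f$ at the real places as $\lambda\to\infty$.

On a fixed small interval around a real point of $D$ we have, by (iii),
\[
s=1+at+t^2b_\lambda(t),
\]
where $a$ does not depend on $\lambda$ and $b_\lambda\to+\infty$ uniformly. So $s$ has no zero there once $b_\lambda>a^2/4$. Outside these intervals, $s/\lambda$ tends to $f$ together with its derivative. For large $\lambda$, therefore, $s$ has exactly one real zero near each point of $E_v^{\mathrm{re}}$, and no other.

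Fix such a $\lambda$. By Step \ref{space}, $\dv s$ is a closed point $\theta\in\Hil$ of degree $n$. Since $n>h$, the field $k(\theta)$ is not totally real.
\end{step}

\begin{step}\label{end}\emph{End of the proof.}

We choose a point $M_w\in X_\theta(k(\theta)_w)$ for each place $w$ of $k(\theta)$, according to the place $v$ below it.

For finite $v\in S$, the divisor $\theta\otimes k_v$ lies in $\Theta_v$. It lifts to a cycle close to $z_v$, and we take for the $M_w$ the points of this cycle. For real $w$, take $M_w$ near the corresponding real point of $z_v$, by the implicit function theorem. For complex $w$, take any point. In all these cases
\[
\sum_{w|v}\inv_w\beta(M_w)=\langle\beta,z_v\rangle\qquad(\beta\in B).
\]

For $v\in T$, the definition of $\Theta_v$ and (a) give integral points $M_w$ for which this sum equals $\inv_v\beta(P_v)$. For $v\in S'\setminus(S\cup T)$, they give integral points at which $B$ vanishes.

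Let $v\notin S'$. The section $s$ is integral at $v$ and equals $1$ along the closure of $D$, so $\theta\in\cC(O_w)$. If $\theta\in\cU(O_w)$, we use (a). If not, $\theta$ meets the closure of some $m\in M$ at a prime $\mathfrak u$, which divides $s(m)=N(x_m)$. Some prime of $L_m$ above $\mathfrak u$ divides $x_m$, and it has residue degree $1$ by Lemma \ref{line}. So we can use (b). In both cases $M_w$ is integral and $B$ vanishes at $M_w$.

By \eqref{sum}, the adelic point $(M_w)$ is orthogonal to $B$, hence to $\Br(X_\theta)$ by Proposition \ref{special}. Hypothesis (fib) gives a point $x\in X_\theta(k(\theta))$ that is integral outside $S$, close to $M_w$ at the finite places above $S$, and on the component of $M_w$ at the archimedean places. Viewed on $X$, it is a closed point of degree $n$ with all the required properties.
\end{step}
\end{proof}

\begin{proof}[Proof of Corollary \ref{hasse}]
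The condition is necessary by reciprocity. For the converse we may assume $\delta\neq0$, so that each $z_v$ is non-zero. Take $S$ as in Step \ref{models}. Choose effective cycles $a_v$, integral at all finite places and of one common degree $n_2\geq n_0+|\delta|$, such that $a_v+z_v$ is effective for $v\in S$. We also require $n_2$ to be a multiple of the degree of a closed point of $C$.

Let $v\in S$ be finite. By Lemma \ref{moving} and the smoothness of $C^{(n_2)}\to\mathbf{Pic}_D^{n_2}$, there is an open subgroup $G_v\subset\Pic^0(\oC_v,D)$ such that every class in $[\pi_*a_v]+G_v$ comes from an effective integral cycle having the same pairing against $B_0$ as $a_v$. Let $G_v$ be trivial for archimedean $v$, and the group of integral classes of degree $0$ for $v\notin S$.

The group of elements of $\cP_D$ of degree $0$ at all places is finite modulo $\prod G_v$ and global classes. This follows from \eqref{ext}, the compactness of $\prod_v\Pic^0(\oC_v)$ and the finiteness of ray class groups. Hence there are a positive multiple $r$ of $2|B_0|$ and a class $y\in\Pic(\oC,D)$ with $y-r([\pi_*a_v])_v\in\prod G_v$.

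For $v\in S$ put $z'_v=(r-1)a_v+a'_v$ and $z''_v=z'_v+z_v$. Here $a'_v=a_v$ if $v$ is archimedean, and for finite $v$ the cycle $a'_v$ is chosen as above so that $[\pi_*z'_v]=y$. For $v\notin S$, Lemma \ref{effective} and (a) give effective integral cycles $z'_v$ and $z''_v$ whose images have classes $y$ and $y+[\pi_*z_v]$.

The families $(z'_v)$ and $(z''_v)$ are effective, integral and orthogonal to $B_0+\pi^*\Br(C)$. Their degrees are $rn_2$ and $rn_2+\delta$. Theorem \ref{main} gives integral closed points of these two degrees, and their difference has degree $\delta$.
\end{proof}

\section{Explicit examples}\label{examples}

\subsection{Families of homogeneous spaces}

We prove Corollary \ref{homog}. Write $X_{\bar\eta}=G/H$, with $G$ semisimple and simply connected and $H$ connected. This variety is simply connected. Its Brauer group is a quotient of the finite group $\Pic(H)$, since $\Br(G)=0$; see \cite[\S2]{CTX09}. So (gen) holds.

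All but finitely many fibres $X_\theta$ are homogeneous spaces of the same kind. If $k(\theta)$ has a complex place, the acting group satisfies strong approximation off the archimedean places, by the theorem of Kneser and Platonov. An adelic point of $X_\theta$ orthogonal to the Brauer group then implies the existence of a rational point, by Borovoi \cite{Bor}, and it is a limit of rational points in $X_\theta(\Ad_{k(\theta)})_\bullet$, by Colliot-Th\'el\`ene--Xu \cite{CTX09} and Borovoi--Demarche \cite{BD}. So (fib) holds as well.\qed

\subsection{Quadratic forms with polynomial coefficients}

Let $q_t$ be a quadratic form in $r\geq3$ variables over $k[t]$, with discriminant $\Delta(t)\neq0$, and let $p(t)\in k[t]$ be non-zero. Suppose that $q_t\neq0$ for all $t\in\bar k$, and that $q_t$ has rank at least $2$ at the roots of $p$. Let $X$ be the smooth locus of
\[
q_t(x_1,\dots,x_r)=p(t).
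\]
The fibres of $X\to\A^1$ are non-empty and reduced, and the generic fibre is homogeneous under $\operatorname{Spin}(q_t)$ with connected stabilizers. So Corollary \ref{homog} applies.

In contrast with \cite{CTH}, any number of fibres may be pairs of conjugate hyperplanes, and $q_t$ may be positive definite for all real $t$. If $r\geq4$, the smooth fibres over $p\Delta\neq0$ have only constant Brauer classes \cite[\S5]{CTX09}. We can then take $B=0$ and
\[
n_0=4\deg(p\Delta)+4+h.
\]
For example, if a model of $X$ over the ring of integers of $k$ has an integral adelic point $(P_v)$ orthogonal to $\Br(X)$, then it has an integral closed point of every degree $n\geq n_0$: apply the theorem to $(nP_v)$.

\subsection{The case of degree one}\label{degreeone}

Theorem \ref{main} does not hold with $n_0=1$. The variety $x_1^2+x_2^2+x_3^2+x_4^2=1-t^2$ over $\Q$ satisfies all its hypotheses and has only constant Brauer classes. It has finitely many integral points, so strong approximation fails for rational points.

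Even in the absence of such compactness, degree one raises analytic questions. Let $L/k$ be any finite extension and $P\in k[t]$ a separable polynomial. Let $X$ be the locus where the projection to $t$ is smooth on
\[
P(t)\,y=N_{L/k}(\mathbf x).
\]
The fibres over $P\neq0$ are affine spaces and (mult) holds, so Theorem \ref{main} applies, whatever the Galois group of $L$. For $S$ large, an $S$-integral rational point of $X$ gives a value $P(t)$ all of whose prime factors outside $S$ lie under a prime of $L$ of residue degree $1$. Producing such values under congruence conditions is an inhomogeneous form of the problem in \cite[Conj.~9.1]{HW}, and our method does not address it.

\end{document}
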